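\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Zero-energy solutions and Riesz transform]{Zero-energy solutions and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\Delta_g+V$ be a Schr\"odinger operator on an asymptotically conic manifold of dimension $n\ge2$, where $V\not\equiv0$ and $r^2V$ has a smooth limit at infinity. We determine the exponents $p$ for which the Riesz transform of $P$ is bounded on $L^p$, with no assumption on zero modes, zero-resonances or negative spectrum. Any power rate of convergence to the cone suffices, and for $p\ne n$ no rate is needed. This extends a theorem of Guillarmou and Hassell, for which we also find all Lorentz estimates at the endpoints.

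We further determine when the Riesz transform is bounded on the closure in $L^p$ of the functions with spectrum away from zero, a subspace of finite codimension. There the lower restriction on $p$ of Guillarmou and Hassell disappears, and resonances are allowed. For a resonant short-range potential the exact range is $1<p<3/2$ on $\rr^3$ and $1<p\le4/3$ on $\rr^4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge2$. We suppose that the complement of a compact set is identified with $(r_0,\infty)_r\times Y$, where $(Y,h_0)$ is closed and possibly disconnected, and we put $g_0=dr^2+r^2h_0$. Let $V\in L^\infty(M)$ be real and not almost everywhere zero. Our standing assumption is that, for some real $V_0\in C^\infty(Y)$,
\begin{equation}\label{conic}
\varepsilon(R):=\sup_{r\ge R}\big(|g-g_0|_{g_0}+r|\nabla^{g_0}g|_{g_0}+|r^2V-V_0|\big)\to0\quad\text{as }R\to\infty .
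\end{equation}
Where stated, we also assume a rate:
\begin{equation}\label{rate}
\varepsilon(R)=O(R^{-\delta})\quad\text{for some }\delta>0 .
\end{equation}
We consider $P=\Delta_g+V$, with $\Delta_g\ge0$, and write $\Pi_>$ for its spectral projection on $(0,\infty)$. The Riesz transform is
\[
T=dS,\qquad S=P_>^{-1/2}=\frac2\pi\int_0^\infty(P+k^2)^{-1}\Pi_>\,dk .
\]
We say that $T$ is \emph{defined} if this integral converges as a quadratic form on the space $L^\infty_c$ of bounded, compactly supported functions. A mapping property of $T$ means that $T$ is defined and that the corresponding inequality holds on $L^\infty_c$. Unless stated otherwise, $1<p<\infty$.

By a \emph{solution} we mean a function $\psi\in H^2_{\rm loc}$ with $P\psi=0$. A zero mode is a solution in $L^2$, and a zero-resonance is a solution which tends to zero at infinity but is not in $L^2$. For smooth short-range data, with $n\ge3$ and neither of these present, Guillarmou and Hassell \cite{GH1} showed that $T$ is bounded exactly for $1<p<n$. With zero modes they proved the following.

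\begin{theo}[\cite{GH2}]\label{GH}
Let $n\ge3$ and $g=dr^2+r^2h(1/r)$ near infinity. Suppose that $h$ and $V$ are smooth up to $1/r=0$, that $h-h_0=O(r^{-3})$ and that $V=O(r^{-5})$. Suppose that $P$ has zero modes and no zero-resonance. Let $m'$ be the supremum of those $m\in[0,2]$ for which all zero modes are $O(r^{2-n-m})$, and assume $m'>(5-n)/2$. Then $T$ is bounded on $L^p$ if and only if $n/(n-2+m')<p<n/(3-m')$.
\end{theo}

In this paper we remove the spectral hypotheses and weaken the others to \eqref{rate} or \eqref{conic}. Extend $r$ smoothly to $M$ with $r\ge1$. The growth exponent of a solution is
\[
\beta(\psi)=\inf\{s:\ r^{-s}\psi\in L^2(M)\},
\]
so that $\psi$ has size about $r^{\beta-n/2}$. The set $\mc B$ of finite growth exponents is nonempty and has no accumulation point (Proposition \ref{fred}). We put
\[
\gamma=\min_{\beta\in\mc B}|\beta|,\qquad \theta=\frac np-\frac n2 .
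\]
Thus $\gamma$ measures how close the solutions come, from either side, to the borderline of square integrability.

We call $P$ \emph{logarithmic} if $n=2$, $\gamma=1$, and every solution with $|\beta|=1$ has the form $\alpha\log r+O(1)$ with $\alpha\not\equiv0$ locally constant on $Y$. For short-range potentials on $\rr^2$ this is the generic situation.

\begin{theo}\label{main}
Assume \eqref{rate}. Then $T$ is defined if and only if $\gamma>1/2$. It is bounded on $L^p$ if and only if
\[
1-\gamma<\theta<\gamma,
\]
or $P$ is logarithmic and $p=2$.
\end{theo}

When $\gamma\le1/2$ there is still a Riesz transform to study. Let $\mc D$ be the span of the functions $F(P)\phi$ with $F\in C_c^\infty(\rr\setminus\{0\})$ and $\phi\in L_c^\infty$. Then $Tf$ always makes sense for $f\in\mc D$, and the closure of $\mc D$ in $L^p$ has finite codimension (Lemma \ref{moments}). Consider the inequality
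\begin{equation}\label{Rp}
\|Tf\|_p\le C\|f\|_p,\qquad f\in\mc D .
\end{equation}
If $P$ has finitely many negative eigenvalues, it says that $\|du\|_p\le C\|P^{1/2}u\|_p$ on $\Pi_>\mc D$. Define the discrete set
\[
\Sigma=\{\beta\in\mc B:\beta>0\}\cup\{|\beta|+2m:\ \beta\in\mc B,\ m=1,2,\dots\}.
\]

\begin{theo}\label{sub}
Assume \eqref{rate}. Then \eqref{Rp} holds if and only if $\theta\notin\Sigma$ and one of the following is true:
\begin{itemize}
\item[(i)] $\theta>1-\gamma$;
\item[(ii)] $\theta=1-\gamma$, and either $\gamma=0$ or $P$ is logarithmic.
\end{itemize}
For $\theta\ne1-\gamma$ the statement holds without \eqref{rate}.
\end{theo}

The values $\theta=\gamma$ and $\theta=1-\gamma$ correspond to $p_-=2n/(n+2\gamma)$ and $p_+=2n/(n+2-2\gamma)$. For short-range potentials the two theorems read as follows.

\begin{cor}\label{short}
Assume \eqref{rate}, $n\ge3$ and $V_0=0$. Then $\gamma$ is the least of $n/2$ and the numbers $|m+n/2-2|$, where $r^{2-n-m}$ runs through the decay rates of zero modes and zero-resonances. The operator $T$ is bounded on $L^p$ exactly for $p_-<p<p_+$. Inequality \eqref{Rp} holds exactly for $1<p<p_+$ if $\gamma>0$, and exactly for $1<p\le p_+$ if $\gamma=0$.
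\end{cor}

\begin{remark}
In Theorem \ref{GH} we have $\gamma=m'+n/2-2$, and the corollary recovers its range. On $\rr^3$ with a resonance or a zero mode of size $r^{-2}$, \eqref{Rp} holds exactly for $p<3/2$. On $\rr^4$ with a resonance it holds exactly for $p\le4/3$. On $\rr^5$ with a zero mode of size $r^{-3}$ it holds exactly for $p<5/3$. These are the Euclidean threshold cases which Theorem \ref{GH} excludes.
\end{remark}

We turn to the endpoints. Put $Q=\Delta_Y+V_0+(n-2)^2/4$. This operator is positive in the setting of Corollary \ref{short}.

\begin{theo}\label{lorentz}
Assume \eqref{rate}, $Q>0$ and $\gamma>1/2$. Let $K$ be the space of solutions with $\beta\le\gamma$, and let $1\le a,b\le\infty$.
\begin{itemize}
\item[(i)] If $\gamma<n/2$ and $p=p_-$, then $T:L^{p,a}\to L^{p,b}$ if and only if $b=\infty$ and $K\subset L^{p',a'}$.
\item[(ii)] If $\gamma<n/2+1$ and $p=p_+$, then $T:L^{p,a}\to L^{p,b}$ if and only if $a=1$ and $dK\subset L^{p,b}$.
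\item[(iii)] $T$ is of weak type $(1,1)$ if and only if $\gamma\ge n/2$.
\end{itemize}
\end{theo}

In the situation of Theorem \ref{GH}, $T$ is therefore bounded on $L^{p_+,1}$. It is bounded on $L^{p_-,\infty}$ if $m'<2$, and of weak type $(1,1)$ if $m'=2$. Our last result needs no rate of convergence.

\begin{theo}\label{norate}
Assume only \eqref{conic}, and let $p\ne n$. Then $T$ is bounded on $L^p$ if and only if
\begin{equation}\label{crit}
\text{every solution with }\beta(\psi)\le\max(\theta,1-\theta)\text{ satisfies }\psi\in L^p\text{ and }r\psi\in L^{p'}.
\end{equation}
For $p=n$ the condition is sufficient, and it is necessary unless $\gamma=n/2\in\mc B$.
\end{theo}

\begin{remark}
Without a rate the range need not be open. On $\rr^5$ take a smooth $\psi>0$ equal to $r^{-3}/\log r$ near infinity, and let $V=-\Delta\psi/\psi=O(r^{-2}/\log r)$. By Proposition \ref{fred}, solutions with $\beta\le1/2$ are in $L^2$, so they are multiples of the ground state $\psi$. Hence $T$ is bounded on $L^p$ for $p=5/3$ and for no other $p$.

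When \eqref{rate} fails we leave two borderline cases undecided: the excepted case of Theorem \ref{norate}, and \eqref{Rp} at $\theta=1-\gamma$.
\end{remark}

The papers \cite{GH1,GH2} continue the work of Carron, Coulhon and Hassell \cite{CCH}. They rest on a polyhomogeneous description of the resolvent, which we neither use nor recover. Guillarmou and Sher \cite{GS} treat the Hodge Laplacian by that method, assuming that there is no resonance. Exact cones with $Q>0$ are studied by Hassell and Lin \cite{HL}, and He \cite{He1} proves restricted weak type at the endpoints there. For subcritical potentials see \cite{As,De}. A different finite rank correction, for the Laplacian and $p>2$, appears in \cite{He2}. Resolvent expansions with resonances are given in \cite{JK,Wa,SW}.

Our proofs are based on the fact that a function with spectrum in $[-k^2,k^2]$ is very close, in the region $r\ll1/k$, to a finite dimensional space of generalized solutions. This is an estimate of the large-scale regularity type of \cite{AL}, and our comparison of spectral measures with norms of solutions is in the spirit of \cite{JL}. We split $T$ into a singular integral and kernels of Hardy type, as in \cite{CCH,Ca,HL}. The negative results come from a form of the antilocality of the square root, a phenomenon that goes back to \cite{SG}.

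\section{The operator at zero energy}

\subsection{Notation}
We arrange that $r=1$ on a nonempty open set $U$. Let $A_j=\{2^j\le r<2^{j+1}\}$ for $j\ge0$. For $l\in\zz$ let $B_l=\{r<2^l\}$, $H_l=4^lP$ and $\chi_l=\chi(2^{-l}r)$. Here $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, so $\chi_l=0$ for $l<0$. We put $N=n+3$ and
\begin{gather*}
|u|_j=2^{jn/2}\sup_{A_j}|u|,\qquad |u|_j^*=|u|_j+2^j|du|_j,\\
\|u\|_{(s,b)}=\big\|(2^{js}|u|_j)_j\big\|_{\ell^b},\qquad [u]_l=\sum_{m=0}^J\|H_l^mu\|_{L^2(B_{l+3})} .
\end{gather*}
The integer $J$ is fixed so large, in terms of $n$ and $\gamma$, that every application of \eqref{ell} and Lemma \ref{key} uses fewer than $J$ powers of $P$. These estimates then also apply to $u=H_lw$, with $[w]_l$ on the right. The letter $\eps$ denotes small positive numbers. H\"older's inequality and real interpolation give
\begin{equation}\label{herz}
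\|u\|_{L^{p,b}}\ls\|u\|_{(\theta,b)},\qquad \Big\|\Big(2^{-jn/p'}\int_{A_j}|u|\Big)_j\Big\|_{\ell^b}\ls\|u\|_{L^{p,b}} .
\end{equation}

Rescale a ball $B(z,t)$ with $t\le c\,r(z)$ to unit size. Iterating the interior $W^{2,q}$ estimates bounds the $C^{1,1/2}$ norm of $u$ on the half ball by $\sum_{m\le n}\|(t^2P)^mu\|_{L^2}$, uniformly in $z$ and $t$. We call this \emph{the elliptic estimate}. In particular
\begin{equation}\label{ell}
|u|_j^*\ls[u]_l,\qquad 0\le j\le l .
\end{equation}
For solutions the $L^2$ norm in the elliptic estimate may be replaced by the $L^1$ norm. So a solution lies in $L^{p,b}$ if and only if $(2^{j\theta}|\psi|_j^*)_j\in\ell^b$.

Let $P_0=\Delta_{g_0}+V_0/r^2$ on the cone $(0,\infty)\times Y$. The rescaling of $u$ at scale $l$ is $2^{ln/2}u(2^l\rho,y)$. As $l\to\infty$, the rescaled coefficients of $H_l$ converge locally uniformly to those of $P_0$. We say that a sequence $u$ \emph{tends to zero on the cone} if $\ip{u}{2^{-ln/2}\zeta(2^{-l}r,y)}\to0$ for each test function $\zeta$ on the cone.

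\subsection{Fredholm theory}
Let $X_s=r^{s-(n-1)/2}L^{2n}$, and let $W_s$ consist of those $u$ with $u$, $r\,du$, $r^2\nabla du\in X_s$. Sobolev's inequality gives $|u|_j^*\ls2^{js}\|u\|_{W_s}$.

If $Q\alpha=\nu^2\alpha$, then $P_0$ annihilates $r^{1\pm\nu-n/2}\alpha$, and also $r^{1-n/2}\alpha\log r$ if $\nu=0$. We give these functions the exponent $\beta=1\pm\operatorname{Re}\nu$. Let $\mc I$ be the set of exponents, and $E_\beta$ the span of the functions with exponent $\beta$. We quote the following result.

\begin{theo}[\cite{MP,LM}]\label{LM}
For $s\notin\mc I$, $P_0:W_s\to X_{s-2}$ is an isomorphism on the cone. If $P$ has smooth coefficients and equals $P_0$ near infinity, then $P:W_s\to X_{s-2}$ is Fredholm for $s\notin\mc I$, and its index increases by $\dim E_\beta$ as $s$ increases through $\beta\in\mc I$.
\end{theo}

\begin{prop}\label{fred}
The second assertion of Theorem \ref{LM} holds under \eqref{conic}. The kernel is the space $K_s$ of solutions with $\beta<s$, and the range is the annihilator of $K_{2-s}$. We have $\mc B\subset\mc I$, and for each $\beta\in\mc I$ one of $\beta$, $2-\beta$ lies in $\mc B$. Under \eqref{rate}, every solution with finite exponent $\beta$ satisfies, as $j\to\infty$,
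\begin{equation}\label{asymp}
|\psi-\psi_\infty|_j^*=O(2^{j(\beta-\eps)})\quad\text{for some }\psi_\infty\in E_\beta\setminus\{0\}.
\end{equation}
\end{prop}

\begin{proof}
On functions supported far out, $P-P_0:W_s\to X_{s-2}$ has small norm. With Theorem \ref{LM} and interior estimates this gives $\|u\|_{W_s}\ls\|Pu\|_{X_{s-2}}+\|u\|_{L^{2n}(B_l)}$ for some $l$. So $P$ is semi-Fredholm. The same is true along a linear homotopy of $(g,V)$ to smooth data which are exactly conic near infinity. Hence $P$ is Fredholm, with the same index as for those data.

By elliptic regularity the cokernel consists of the solutions in the dual space. As $s$ increases the kernel grows and the cokernel shrinks, so both are locally constant off $\mc I$. This identifies them with $K_s$ and $K_{2-s}$ and gives the statements on $\mc B$.

Assume \eqref{rate} and put $u=(1-\chi_l)\psi$ with $l$ large. For small $\eps$ we have $u\in W_{\beta+\eps}$ and $P_0u\in X_{\beta-\eps-2}$ on the cone. Choose $v\in W_{\beta-\eps}$ with $P_0v=P_0u$. Separation of variables shows that $u-v\in E_\beta$, and $u\ne v$ because $\beta(\psi)=\beta$.
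\end{proof}

We write $\mc H$ for the space of zero modes, which is finite dimensional.

\subsection{Approximation by generalized solutions}
Call $s$ \emph{admissible} if $s+2\zz$ does not meet $\mc I\cup\{0\}$. Only countably many $s$ are excluded. For admissible $s$ define recursively
\[
\mc N_s=\{0\}\quad(s<0),\qquad \mc N_s=\{\psi\in W_s:P\psi\in\mc N_{s-2}\}\quad(s>0).
\]
These spaces increase with $s$, and each is annihilated by a power of $P$.

\begin{lem}\label{jump}
The function $\dim\mc N_s$ is finite, and its jumps in $(0,\infty)$ occur exactly at $\Sigma$. If $0<s<\gamma+2$, then $\mc N_s=K_s$.
\end{lem}

\begin{proof}
For $0<s<2$ we have $\mc N_s=K_s$. For $s>2$ we have $K_{2-s}\subset L^2\cap\mc N_{s-2}$, so the annihilator of $K_{2-s}$ in $\mc N_{s-2}$ has codimension $\dim K_{2-s}$. Therefore
\[
\dim\mc N_s=\dim K_s+\dim\mc N_{s-2}-\dim K_{2-s}.
\]
The three terms, taken with their signs, are nondecreasing in $s$. Both claims follow by induction.
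\end{proof}

By unique continuation, applied successively to the functions $P^m\psi$, restriction to $U$ is injective on $\mc N_s$. So there is a projection $\Lambda u=\sum_a\ip u{\phi_a}\psi_a$ onto $\mc N_s$ with $\phi_a\in C_c^\infty(U)$.

\begin{lem}\label{key}
For admissible $s>0$ and $l\ge0$ we have $\|\chi_lu-\Lambda u\|_{W_s}\ls2^{-ls}[u]_l$. In particular
\[
|\chi_lu-\Lambda u|_j^*\ls2^{(j-l)s}[u]_l\quad\text{for all }j\ge0 .
\]
\end{lem}

\begin{proof}
The map $P:W_s/\mc N_s\to X_{s-2}/\mc N_{s-2}$ is injective and has closed range. Since $\Lambda(\chi_lu)=\Lambda u$, it follows that
\[
\|\chi_lu-\Lambda u\|_{W_s}\ls\operatorname{dist}_{X_{s-2}}(\chi_lPu,\mc N_{s-2})+\|[P,\chi_l]u\|_{X_{s-2}} .
\]
The last term is $O(2^{-ls}|u|_l^*)$. If $s<2$, the first term is $O(2^{-ls}\max_{j\le l}|H_lu|_j)$. Both are controlled by \eqref{ell}. If $s>2$, we estimate the first term by induction, applying the lemma with weight $s-2$ to $Pu$.
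\end{proof}

\section{Spectral multipliers at low energy}

For $F\in C_c^\infty(\rr)$ write $F_l=F(H_l)$. Fix an even $G\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Put $D(\la)=G(\la)-G(4\la)$ and $D^+=D1_{\la>0}$. All estimates below are uniform for $F$ in bounded subsets of $C_c^\infty$.

\subsection{Off-diagonal decay}

\begin{lem}\label{off}
For every $k$, uniformly in $l\in\zz$ and in $\Omega,\Omega'\subset M$,
\[
\|1_\Omega F_l1_{\Omega'}\|_{L^2\to L^2}\ls\big(1+2^{-l}d(\Omega,\Omega')\big)^{-k}.
\]
\end{lem}

\begin{proof}
We adapt the argument of Combes and Thomas \cite{CT}. Work in the metric $4^{-l}g$. Then $B_l$ has bounded diameter, and the potential of $H_l$ is uniformly bounded outside $B_{l-1}$. Composing $d(\cdot,\Omega')$ with a piecewise linear function gives a bounded $1$-Lipschitz function $\xi$ which is constant on $B_l$, zero on $\Omega'$, and at least $d(\Omega,\Omega')-C$ on $\Omega$.

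Let $(H_l-z)u=f$ with $z$ bounded and nonreal, and let $0<\tau\le1$. Caccioppoli's inequality gives $\|e^{\tau\xi}du\|_{L^2(M\setminus B_l)}\ls\|e^{\tau\xi}u\|_2+\|e^{\tau\xi}f\|_2$. Taking the imaginary part of $\ip f{e^{2\tau\xi}u}$, and using $d\xi=0$ on $B_l$, we get
\[
|\operatorname{Im}z|\,\|e^{\tau\xi}u\|_2\le C\|e^{\tau\xi}f\|_2+C\tau\|e^{\tau\xi}u\|_2 .
\]
With $\tau=c|\operatorname{Im}z|$ this yields
\[
\|1_\Omega(H_l-z)^{-1}1_{\Omega'}\|\ls|\operatorname{Im}z|^{-1}e^{-c|\operatorname{Im}z|d(\Omega,\Omega')}.
\]
Insert this in the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS}.
\end{proof}

In particular $F(P)\phi$ and its differential decrease rapidly for $\phi\in L_c^\infty$. The elliptic estimate in each variable shows that, where $r(z),r(z')\ge2^l$,
\begin{equation}\label{kernel}
|F_l(z,z')|+2^l|d_zF_l(z,z')|\ls2^{-ln}(1+2^{-l}d(z,z'))^{-k},
\end{equation}
with the corresponding H\"older bounds on the scale $2^l$ in both variables.

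\begin{lem}\label{moments}
Every $\psi\in\mc N_s$ annihilates $\mc D$ and satisfies $\ip{G_l\phi}\psi=\ip\phi\psi$ for $\phi\in L_c^\infty$. The annihilator of $\mc D$ in $L^{p'}$ is $\mc N_s\cap L^{p'}$, for any admissible $s>\max(\theta,0)$.
\end{lem}

\begin{proof}
Since $\mc D=P^m\mc D$ for all $m$, the first claim follows by integration by parts. If $\psi$ lies in $\mc N_s$ or in $L^{p'}$ and annihilates $\mc D$, then $\ip{G_l\phi}\psi$ is independent of $l$. By \eqref{kernel} and convergence in $L^2$, it tends to $\ip\phi\psi$ as $l\to-\infty$.

It remains to show that such a $\psi\in L^{p'}$ lies in $\mc N_s$. For $l\ge0$ and $v$ supported in $B_{l+3}$ we have $|F_lv|_j\ls2^{-N(j-l)_+}\|v\|_2$. Hence $\|F_lv\|_p\ls2^{l(s-\eps)}\|v\|_2$, and by duality $[\psi]_l=[G_l\psi]_l\ls2^{l(s-\eps)}$. Letting $l\to\infty$ in Lemma \ref{key} gives $\psi=\Lambda\psi$.
\end{proof}

\subsection{Estimates in the region $r\le2^l$}
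In this subsection $l\ge0$, and $u=H_lw$ with $[w]_l\le1$. For $j<l$ let $e_{jl}$ and $e'_{jl}$ be the suprema of $|u|_j$ and of $2^j|du|_j$ over all such $u$. For $j\ge l$ put $e_{jl}=e'_{jl}=2^{-N(j-l)}$. By the elliptic estimate,
\begin{equation}\label{mol}
|H_lw|_j\ls e_{jl}\sum_{m\le J}\|(1+2^{-l}r)^{N+n}H_l^mw\|_2\quad\text{for all }w\text{ and all }j\ge0 .
\end{equation}

Let $s>0$ be admissible. Lemma \ref{key} and \eqref{ell} give
\begin{equation}\label{I}
|u-\Lambda u|_j^*\ls2^{(j-l)s}\quad(j\le l),\qquad\|\Lambda u\|_{L^2(B_{l+3})}\ls1 .
\end{equation}
For any solution $\psi$ we have $\ip{\chi_lu}\psi=4^l\ip w{[P,\chi_l]\psi}=O(|\psi|_l^*)$. Therefore
\begin{equation}\label{II}
|\ip{\chi_l\Lambda u}\psi|\ls\sum_{j\le l}2^{(j-l)s}|\psi|_j^* .
\end{equation}
The second bound in \eqref{I} controls the growing part of $\Lambda u$, and \eqref{II} controls the decaying part. Below, $\|\cdot\|$ is any norm on $\mc N_s$.

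\begin{prop}\label{upper}
\begin{itemize}
\item[(a)] Suppose $K_s=\mc H$ and $s<\gamma+2$. Let $\omega_j$ be the supremum of $|\psi|_j^*$ over the unit ball of $\mc H$, and $\tilde\omega_l=\sum_{j\le l}2^{(j-l)s}\omega_j$. Then $e_{jl}+e'_{jl}\ls2^{(j-l)s}+\omega_j\tilde\omega_l$ for $j<l$.
\item[(b)] If $-N<\tau<\gamma$, then $2^{(l-j)\tau}(e_{jl}+e'_{jl})\ls2^{-\eps|j-l|}$ for all $j,l\ge0$.
\item[(c)] $\lim_{k\to\infty}\limsup_{l\to\infty}\sup_u\|u\|_{L^2(B_{l-k})}=0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Here $\mc N_s=\mc H$ by Lemma \ref{jump}, and \eqref{II} with $\psi=\Lambda u$ gives $\|\Lambda u\|\ls\tilde\omega_l$.

(b) For $\tau<0$ use \eqref{ell}. Otherwise apply (a) with $\tau<s<\gamma$, where $\omega_j\ls2^{-j(s+\eps)}$.

(c) Take $s<2$ so small that $(0,s]\cap\mc I=\emptyset$. We claim that $|\psi|_j^*=o(1)\|\psi\|_{L^2(B_{j+3})}$ as $j\to\infty$, uniformly in $\psi\in K_s$. Let $\psi_j\in K_s$ have norm $1$ in $L^2(B_{j+3})$. Lemma \ref{key}, applied to $\psi_j=\Lambda\psi_j$, gives $|\psi_j|_i\ls2^{(i-j)s}$ for $i>j$. So the rescalings of $\psi_j$ at scale $j$ are precompact in $C^1_{\rm loc}$ on the cone. Any limit is annihilated by $P_0$, is square integrable near the tip, and is $O(\rho^{s-n/2})$ at infinity. Its separated components have exponents in $(0,s]$, so it vanishes. This proves the claim.

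Now \eqref{II} with $\psi=\Lambda u$, together with \eqref{I}, shows that $\|\Lambda u\|_{L^2(B_l)}\to0$ uniformly in $u$. Finally $\|u-\Lambda u\|_{L^2(B_{l-k})}\ls2^{-ks}$ by \eqref{I}.
\end{proof}

\begin{prop}\label{sharp}
Assume \eqref{rate}, and let $s>\gamma$ be admissible and close to $\gamma$.
\begin{itemize}
\item[(a)] If $Q>0$ and $\gamma>0$, then $\|\Lambda u\|\ls2^{-l\gamma}$.
\item[(b)] If $\gamma=0$ or $P$ is logarithmic, then $\|\Lambda u\|\ls2^{-l\gamma}/(1+l)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\mc N_s=K_s=\mc H\oplus K^+$ and accordingly $\Lambda u=\psi^0+\psi^+$. Both parts are bounded by \eqref{I}, so we may take $l$ large. The map $\psi\mapsto\psi_\infty$ is injective from $K^+$ to $E_\gamma$.

We first note that $|\ip{\chi_l\psi^+}{\psi^0}|\ls\|\psi^+\|\|\psi^0\|$. In case (b), zero modes have $\beta<-\gamma$, so the product is integrable. In case (a), it is integrable apart from the product of leading terms in $E_\gamma$ and $E_{-\gamma}$. That product has integral zero over $Y$, since its factors belong to the distinct eigenvalues $(\gamma\mp1)^2$ of $Q$.

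Now \eqref{II} with $\psi=\psi^0$ gives $\|\psi^0\|\ls\|\psi^+\|+2^{-l\gamma}$ in case (a), and $\|\psi^0\|\ls\|\psi^+\|+2^{-l(\gamma+\eps)}$ in case (b). It remains to bound $\psi^+$. We have $\|\psi^+\|_{L^2(A_l)}\ls1$ by \eqref{I}. By \eqref{asymp} the left side is comparable to $2^{l\gamma}\|\psi^+\|$ in case (a), and to $l2^l\|\psi^+\|$ if $P$ is logarithmic. If $\gamma=0$, then \eqref{II} with $\psi=\psi^+$ gives $l\|\psi^+\|^2\ls\|\psi^+\|$.
\end{proof}

\section{Boundedness of the Riesz transform}\label{pos}

Let $F=\la^{-1/2}D^+$ and $T_l=2^ldF_l$. Then $T=\sum_{l\in\zz}T_l$ on $\mc D$, the sum being finite. For $f\in L_c^\infty$ supported in $B_k$ and $l\ge k$, duality gives $\|D_l^+f\|_2\le C_f\max_{j<k}e_{jl}$. So $T$ is defined provided that
\begin{equation}\label{def}
\sum_l2^le_{jl}^2<\infty\quad\text{for every }j,
\end{equation}
and then $Tf=\sum T_lf$ in distributions. By Proposition \ref{upper}(b) this is the case when $\gamma>1/2$. We split
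\[
T_l=C_l+R_l,\qquad C_l=(1-\chi_l)T_l(1-\chi_l),\qquad R_l=\chi_lT_l(1-\chi_l)+T_l\chi_l .
\]
Note that $R_l=0$ for $l<0$.

\subsection{The singular integral}

\begin{lem}\label{CZ}
Finite sums of distinct $C_l$ are uniformly bounded on every $L^{p,a}$, and uniformly of weak type $(1,1)$.
\end{lem}

\begin{proof}
Caccioppoli's inequality shows that $2^l1_{\{r\ge2^l\}}d\tilde F_l$ is uniformly bounded on $L^2$ for any $\tilde F\in C_c^\infty$. Let $l\le l'$ and $\eta=(1-\chi_l)(1-\chi_{l'})$. This function varies on the scale $2^{l'}$, and $|V|\ls4^{-l'}$ on its support. Hence $d^*\eta\,dF_{l'}$ and $P\eta F_{l'}$ have norm $O(4^{-l'})$.

The first bound gives $\|C_l^*C_{l'}\|\ls2^{l-l'}$. The second, with $F_l=4^l(\la^{-1}F)_lP$, gives $\|C_lC_{l'}^*\|\ls4^{l-l'}$. By the Cotlar--Stein lemma the sums are bounded on $L^2$.

Contract with finitely many vector fields $X$ which span $TM$ uniformly and satisfy $|X|+r|\nabla X|\ls1$. By \eqref{kernel} the resulting scalar operators have uniform Calder\'on--Zygmund kernels. Balls of radius $t$ in $M$ have volume comparable to $t^n$, so the lemma follows from the Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{CW} and interpolation.
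\end{proof}

\subsection{The remainder}
Define matrices with nonnegative indices by
\[
\mathsf E_{lj}=2^{(l-j)\theta}e_{jl},\qquad\mathsf E'_{il}=2^{(l-i)(1-\theta)}e'_{il},
\]
and let $\mathsf f$ be the sequence $\mathsf f_j=2^{-jn/p'}\int_{A_j}|f|$.

\begin{lem}\label{rem}
For $1\le p<\infty$ we have $2^{i\theta}\sum_l|R_lf|_i\ls(\mathsf E'\mathsf E\,\mathsf f)_i$. If $f\in\mc D$ and $0<\theta\notin\Sigma$, then $\mathsf E_{lj}$ may be replaced by $2^{-\eps|l-j|}$.
\end{lem}

\begin{proof}
Let $z\in A_i$, and let $k_z$ be a component of the kernel $T_l(z,\cdot)$. Then $k_z=H_lw$, where $H_l^mw$ is the same component of the kernel of $2^ld(\la^{m-1}F)_l$. We estimate these functions by duality, applying the operators to functions supported in $B_{l+3}$ or in one annulus. Lemma \ref{off} and the definition of $e'_{il}$ (or the elliptic estimate, if $i\ge l$) give
\[
[w]_l\ls2^{l-i-in/2}e'_{il}.
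\]
If $i\le l$, they give the same bound for the weighted sum in \eqref{mol}. The kernel of $R_l$ vanishes on $A_i\times A_j$ unless $\min(i,j)\le l$. Therefore
\[
|R_l(z,z')|\ls2^{-(i+j)n/2}\,2^{l-i}e'_{il}\,e_{jl},\qquad z\in A_i,\ z'\in A_j,
\]
which is the first claim.

If $0<\theta\notin\Sigma$, then $\mc N_{\theta-\eps}=\mc N_{\theta+\eps}$ for suitable small $\eps$. Lemma \ref{key} holds for both weights with the same $\Lambda$, so
\[
|\chi_lk_z-\Lambda k_z|_j\ls2^{(j-l)\theta-\eps|j-l|}[w]_l .
\]
For $f\in\mc D$ we have $\ip f{\chi_lk_z}=\ip f{\chi_lk_z-\Lambda k_z}$ by Lemma \ref{moments}. This treats $T_l\chi_l$. The other part of $R_l$ involves only $j\ge l$, where the claim already holds.
\end{proof}

\subsection{Proof of the positive statements}
By Lemmas \ref{CZ} and \ref{rem} and by \eqref{herz}, it suffices to bound the two matrices. By Proposition \ref{upper}(b), $\mathsf E$ is bounded on every $\ell^b$ if $\theta<\gamma$, and so is $\mathsf E'$ if $\theta>1-\gamma$.

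\emph{Theorems \ref{main} and \ref{sub}.} For Theorem \ref{sub} we use the second part of Lemma \ref{rem} when $\theta>0$. When $\theta\le0$, the hypothesis forces $\gamma\ge1>\theta$. So for both theorems it only remains to bound $\mathsf E'$ when $\theta=1-\gamma$ and either $\gamma=0$ or $P$ is logarithmic. In these cases, solutions with $\beta\le\gamma$ satisfy $2^i|d\psi|_i\ls2^{i\gamma}$ by \eqref{asymp}. So \eqref{I} and Proposition \ref{sharp}(b) give
\[
\mathsf E'_{il}\ls2^{-\eps|l-i|}+(1+l)^{-1}1_{i<l}.
\]
This matrix is bounded on $\ell^p$ by Hardy's inequality.

\emph{Theorem \ref{norate}.} Assume \eqref{crit} and put $\sigma=\max(\theta,1-\theta)\ge1/2$. Solutions with $\beta\le\sigma$ then have $\beta\le-\sigma$. So $\gamma\ge\sigma$, and Proposition \ref{upper}(a) applies with $s$ slightly larger than $\sigma$. By hypothesis $(2^{j\theta}\omega_j)\in\ell^p$ and $(2^{j(1-\theta)}\omega_j)\in\ell^{p'}$, and the same follows for $\tilde\omega$. H\"older's inequality gives \eqref{def}. Up to $O(2^{-\eps|l-j|})$ and $O(2^{-\eps|l-i|})$, the entries $\mathsf E_{lj}$ and $\mathsf E'_{il}$ are bounded by constant multiples of
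\[
(2^{l\theta}\tilde\omega_l)(2^{-j\theta}\omega_j)\quad\text{and}\quad(2^{i(\theta-1)}\omega_i)(2^{l(1-\theta)}\tilde\omega_l).
\]
These rank one matrices lie in $\ell^p\otimes\ell^{p'}$, so they are bounded on $\ell^p$.

\emph{Theorem \ref{lorentz}.} Let $\kappa_j$ and $\kappa_j'$ be the suprema of $|\psi|_j$ and $2^j|d\psi|_j$ over the unit ball of $K$. We use \eqref{I} and Proposition \ref{sharp}(a).

If $\theta=\gamma$, then $\mathsf E_{lj}\ls2^{-\eps|l-j|}+2^{-j\gamma}\kappa_j$. So $\mathsf E:\ell^a\to\ell^\infty$ when $K\subset L^{p',a'}$.

If $\theta=1-\gamma$, then $\mathsf E'_{il}\ls2^{-\eps|l-i|}+2^{-i\gamma}\kappa_i'$. By \eqref{asymp}, $dK\subset L^{p,b}$ means that $(2^{-i\gamma}\kappa_i')\in\ell^b$, and then $\mathsf E':\ell^1\to\ell^b$.

If $p=1$ and $\gamma\ge n/2$, then $\mathsf E$ has bounded entries and $\mathsf E'$ is bounded on $\ell^\infty$. Thus $\sum_l|R_lf|\ls r^{-n}\|f\|_1$, and $r^{-n}\in L^{1,\infty}$.\qed

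\section{Lower bounds at low energy}

For $\phi\in L^\infty_c$ choose $l_\phi\ge0$ with $\operatorname{supp}\phi\subset B_{l_\phi}$. In this section $l\ge l_\phi$. Until Subsection \ref{exc}, constants without a subscript do not depend on $\phi$.

\subsection{Localization}

\begin{lem}\label{loc}
For $m\in\{0,1\}$ there is $C_\phi>0$ such that $Z_l^m=\|H_l^mG_l\phi\|_2+C_\phi2^{-Nl}$ satisfies
\begin{align}
|\ip\phi{H_l^mw}|&\ls Z_l^m[w]_l\quad\text{for all }w,\label{loc1}\\
\|(1+2^{-l}r)^kH_l^mF_l\phi\|_2&\ls Z_l^m\quad\text{for all }k\text{ and all }F\in C_c^\infty(\rr).\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Let $Z\le\|\phi\|_2$ be the best constant in $|\ip\phi{H_l^mw}|\le Z[w]_l$. Testing with $w=F_lh$ and using Lemma \ref{off} gives \eqref{loc2} with $Z$ on the right. So it suffices to show that $Z\ls Z_l^m$.

Take an admissible $s\in(N+2,N+3)$. Let $[w]_l=1$, $\psi=\Lambda w$ and $v=H_l^mG_l\phi$. Lemma \ref{key} gives $|\ip\phi{H_l^m(w-\psi)}|\le C_\phi2^{-Nl}$, and $\|\psi\|_{L^2(B_{l+k})}\ls2^{ks}$ for $k\ge0$. By Lemma \ref{moments}, $\ip\phi{H_l^m\psi}=\ip v\psi$. We already know that $\|v\|_{L^2(A_{l+k})}\ls2^{-k(s+1)}Z$. Splitting $\ip v\psi$ at $r=2^{l+k}$, we obtain
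\[
Z\le C_\phi2^{-Nl}+C2^{ks}\|v\|_2+C2^{-k}Z .
\]
Now choose $k$ large.
\end{proof}

We write
\[
\mu_l=\mu_l(\phi)=\|H_lG_l\phi\|_2,\qquad\tilde\mu_l=Z_l^1,\qquad\mu_l^+=\|D_l^+\phi\|_2 .
\]
Note that $\mu_l^+\le\|D_l\phi\|_2\le4\mu_l$. If $\phi\perp\mc H$, then $G_l\phi=\sum_{l'\ge l}D_{l'}\phi$. So \eqref{loc1} with $m=0$ gives, for every solution $\psi$,
\begin{equation}\label{pair}
|\ip\phi\psi|\ls\Big(\sum_{l'\ge l}\mu_{l'}+C_\phi2^{-Nl}\Big)\|\psi\|_{L^2(B_{l+3})},\qquad\phi\perp\mc H .
\end{equation}

\begin{lem}\label{decay}
Let $0<s<N$ and $1\le b\le\infty$. Suppose that $(2^{ls}\mu_l(\phi))_l\in\ell^b$ for all $\phi\in L_c^\infty$. Then $\gamma\ge s$, and every zero mode has $\|\psi\|_{(s,b)}<\infty$.

If moreover \eqref{rate} holds, $s=\gamma$ and $b<\infty$, then $\gamma=1$, $-1\notin\mc B$, and $\psi_\infty$ contains a logarithmic term for every solution with $\beta=1$.
\end{lem}

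\begin{proof}
The projection of $\phi$ on $\mc H$ is $G_{l_\phi}\phi-\sum_{l\ge l_\phi}D_l\phi$, and such projections span $\mc H$. By \eqref{loc2} and \eqref{mol}, $|D_l\phi|_j\ls2^{-N(j-l)_+}\tilde\mu_l$. Summing over $l$ proves the claim on zero modes.

If $\psi\notin L^2$, choose $\phi\perp\mc H$ with $\ip\phi\psi=1$. Then \eqref{pair} shows that $(2^{ls}/\|\psi\|_{L^2(B_{l+3})})_l\in\ell^b$, so $\beta(\psi)\ge s$.

If $s=\gamma$ and $b<\infty$, these two conclusions and \eqref{asymp} exclude $\beta=-\gamma$. They also exclude $\beta=\gamma$ with $|\psi|_j=O(2^{j\gamma})$. Since $\gamma$ is attained, the last statement follows.
\end{proof}

\subsection{Antilocality}
The next lemma says that $f$ and $P_>^{1/2}f$ cannot both be concentrated in the region $r\ll2^l$, unless $f$ has almost no spectrum below $4^{-l}$.

\begin{lem}\label{anti}
Consider a sequence of integers $l\to\infty$ and of functions $f\perp\mc H$, each with bounded spectrum. Suppose that there are $\eps,N_0>0$ such that, for every $N'$ and every $F$ supported in $\{1/4\le|\la|\le2\}$,
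\begin{equation}\label{star}
\|(1+2^{-l-k}r)^{N'}F_{l+k}f\|_2\ls\max(2^{-\eps k},2^{-N_0k}),\qquad k\in\zz,
\end{equation}
uniformly along the sequence. If $f$ and $(H_l)_+^{1/2}f$ tend to zero on the cone, then $\|G_lf\|_2\to0$.
\end{lem}

\begin{proof}
For $t>0$ put
\[
\Theta_t(\la)=\frac{\la_+^{1/2}-t}{\la-t^2}=\begin{cases}(t+\la^{1/2})^{-1},&\la\ge0,\\ \operatorname{Re}\,(t+i|\la|^{1/2})^{-1},&\la<0,\end{cases}
\]
and $w(t)=\Theta_t(H_l)f$. Decompose $f=\sum_kD_{l+k}f$ and use \eqref{star}. This shows that $w(t)$ and each of its $t$-derivatives are bounded in $L^2(r>c2^l)$ for every $c>0$, locally uniformly in $t$.

The function $(H_l-t^2)w(t)=(H_l)_+^{1/2}f-tf$ tends to zero on the cone. So any weak limit of the rescalings of $w(t)$ solves $P_0w=t^2w$ and is square integrable on $\{\rho>1\}$. Its components along the eigenfunctions of $Q$ are $\rho^{1-n/2}$ times Bessel functions of $t\rho$. By their asymptotics at infinity, they all vanish. Thus $w(t)$ tends to zero on the cone for every $t$. By the Arzel\`a--Ascoli theorem, so do its $t$-derivatives.

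Fix an integer $m>N_0$. Then fix $t$ so large that $\partial_t^m\Theta_t$ has no zero in $[-2,2]$, and put $W=\partial_t^mw(t)$. Since $\partial_t^m\Theta_t(\la)=O(|\la|^{-(m+1)/2})$, the norms $\|D_{l+k}W\|_2$ decrease geometrically in $|k|$, uniformly along the sequence. For fixed $k$, the rescalings of $D_{l+k}W$ are locally precompact by the elliptic estimate. They lose no mass at infinity by \eqref{star}, and none at the tip by Proposition \ref{upper}(c). The same three properties follow for $W$. As $W$ tends to zero on the cone, we conclude that $\|W\|_2\to0$. Finally $\|G_lf\|_2\ls\|W\|_2$.
\end{proof}

Our first application shows that the positive spectrum controls the whole of $\mu_l$. For a bounded sequence $x_l\ge0$, $l\ge l_\phi$, define the envelope
\[
x_l^\sharp=\sup_{l'}\min(2^{l-l'},2^{N(l'-l)})\,x_{l'} .
\]
This operation is sublinear and idempotent, and it fixes $2^{-Nl}$. It is bounded for the norm $\|(2^{ls}x_l)\|_{\ell^b}$ when $0<s<N$.

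\begin{lem}\label{plus}
We have $\tilde\mu_l\le C\big((\mu^+)^2/\tilde\mu\big)_l^\sharp+C'_\phi2^{-Nl}$.
\end{lem}

\begin{proof}
Put $y=\tilde\mu^\sharp$. We claim that there is an integer $R$, independent of $\phi$, with the following property: if $l\ge l_\phi+R+2$ and $\mu_{l'}^+\le y_l/R$ for $|l'-l|\le R$, then $\mu_l\le y_l/2$.

Otherwise take a counterexample for each $R$, and set $f=H_lG_{l-R}\phi/y_l$. By \eqref{loc2} the left side of \eqref{star} is $O(4^{-k}\tilde\mu_{l+k}/y_l)$, and it vanishes for $k<-R-1$. So \eqref{star} holds. By \eqref{loc2} at scale $l-R$, $f$ tends to zero on the cone as $R\to\infty$. Each term of $(H_l)_+^{1/2}f=\sum_kD_{l+k}^+(H_l)_+^{1/2}f$ tends to zero in $L^2$, and \eqref{star} controls the tails on $\{r>c2^l\}$. So Lemma \ref{anti} gives $\mu_l/y_l=\|G_lf\|_2\to0$, a contradiction.

If instead $\mu_{l'}^+>y_l/R$ for some $|l'-l|\le R$, then $\mu_l\le y_l\ls(\mu_{l'}^+)^2/\tilde\mu_{l'}$, because $\tilde\mu_{l'}\ls y_l$. Hence, for all $l\ge l_\phi$,
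\[
\tilde\mu_l\le\tfrac12y_l+C\big((\mu^+)^2/\tilde\mu\big)_l^\sharp+C'_\phi2^{-Nl}.
\]
Take envelopes and absorb the first term.
\end{proof}

\begin{prop}\label{test}
Let $0<s<N$ and $1\le b\le\infty$. Suppose that every $\phi\in L_c^\infty$ with $\int\phi=0$ satisfies an estimate
\begin{equation}\label{hyp}
|\ip{Sv}\phi|\le\Gamma_\phi\|v\|_{(1-s,b')},\qquad v\in\mc D .
\end{equation}
Then the hypothesis of Lemma \ref{decay} holds. Moreover $\limsup_l2^{ls}\mu_l(\phi)\ls\Gamma_\phi$ for every $\phi\in L_c^\infty$ which satisfies \eqref{hyp}.
\end{prop}

\begin{proof}
Suppose first that $s-1<\gamma$. For a finite sequence $c_l\ge0$ put
\[
v=\sum_lc_l2^{l(s-1)}\tilde\mu_l^{-1}(D_l^+)^2\phi\in\mc D .
\]
By \eqref{loc2} and \eqref{mol} we have $|(D_l^+)^2\phi|_j\ls e_{jl}\tilde\mu_l$. So Proposition \ref{upper}(b) gives $\|v\|_{(1-s,b')}\ls\|c\|_{\ell^{b'}}$. On the other hand, $\ip{Sv}\phi\gtrsim\sum c_l2^{ls}(\mu_l^+)^2/\tilde\mu_l$. Hence $\|(2^{ls}(\mu_l^+)^2/\tilde\mu_l)\|_{\ell^b}\ls\Gamma_\phi$. Lemma \ref{plus} now gives both conclusions for any $\phi$ satisfying \eqref{hyp}.

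Since $V\not\equiv0$, there is $\phi_1\in C_c^\infty$ with $\int P\phi_1=1$. For any $\phi$, the function $\phi-(\int\phi)P\phi_1$ has integral zero. Also $\mu_l(P\phi_1)\le2\cdot4^{-l}\mu_l(\phi_1)$. Taking $\phi=\phi_1$ shows that $(2^{ls}\mu_l(\phi_1))\in\ell^b$, and the general case follows.

Finally, $s-1\ge\gamma$ cannot occur. For then \eqref{hyp} also holds with $s$ replaced by $\gamma+1/2$, and Lemma \ref{decay} gives $\gamma\ge\gamma+1/2$.
\end{proof}

\subsection{The exceptional weights}\label{exc}

\begin{prop}\label{excep}
Let $s\in\Sigma$, $s<N$, and $1<b<\infty$. Then there is no estimate
\begin{equation}\label{bil}
|\ip{Sf}h|\ls\|f\|_{(s,b)}\|h\|_{(1-s,b')},\qquad f\in\mc D,\ h\in L_c^\infty .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{jump} there is $\phi\in C_c^\infty$ which annihilates $\mc N_{s-\eps}$, but not $\mc N_{s+\eps}$, for all small $\eps$ with $s\pm\eps$ admissible. Put $x_l=2^{ls}\|G_l\phi\|_2$. Lemma \ref{key}, applied to $u=G_lh$ with weight $s-\eps$, gives $x_l\ls2^{\eps l}$. Estimate \eqref{loc1}, with $m=0$ and a suitable $w\in\mc N_{s+\eps}$, gives $x_l\gtrsim2^{-\eps l}$ for large $l$. So $\log x_l=o(l)$. The same is true of
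\[
y_l=\sup_{l'\ge l_0}2^{-s|l-l'|/2}x_{l'},
\]
where $l_0$ is so large that $Z_l^0\ls2^{-ls}x_l$ for $l\ge l_0$.

Assume \eqref{bil}. For $l_0+2\le l_1<l_2$ put
\[
f=(G_{l_1}-G_{l_2})\phi\in\mc D,\qquad U_j=2^{j(s-1-n/2)}\int_{A_j}|Sf| .
\]
By \eqref{loc2} and the elliptic estimate, $|G_l\phi|_j\ls2^{-ls-N(j-l)_+}x_l$. Hence $\|G_l\phi\|_{(s,b)}\ls x_l$, and \eqref{bil} gives
\begin{equation}\label{U}
\|(U_j)\|_{\ell^b}\ls y_{l_1}+y_{l_2}.
\end{equation}

We claim that for each $\eta>0$ there is $R$, independent of $l_1$ and $l_2$, such that
\begin{equation}\label{claim}
x_l\le\eta y_l+R\max_{|j-l|\le R}U_j\quad\text{for }l_1+R\le l\le l_2-R .
\end{equation}
Otherwise take a counterexample for each $R$. Then $x_l>\eta y_l$, and $U_j\le y_l/R$ for $|j-l|\le R$. Put $\tilde f=2^{ls}f/y_l$. By \eqref{loc2}, $\tilde f$ satisfies \eqref{star} with right side $2^{-ks+|k|s/2}$. By \eqref{loc2} at the scales $l_1$ and $l_2$, it tends to zero on the cone. The rescalings of $2^{-l}S\tilde f$ tend to zero in $L^1_{\rm loc}$, so $(H_l)_+^{1/2}\tilde f=H_l(2^{-l}S\tilde f)$ tends to zero on the cone as well. Lemma \ref{anti} gives $\|G_l\tilde f\|_2\to0$. But $G_lf=(G_l-G_{l_2})\phi$, so $\|G_l\tilde f\|_2\ge\eta-2^{-Rs/2}$. This contradiction proves \eqref{claim}.

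The definition of $y$ gives $\|y\|_{\ell^b[l_1,l_2]}\ls\|x\|_{\ell^b[l_1,l_2]}+y_{l_1}+y_{l_2}$. Insert \eqref{claim} with $\eta$ small, and use \eqref{U}. The indices within $R$ of the ends contribute $O(y_{l_1}+y_{l_2})$. We obtain
\[
\sum_{l=l_1}^{l_2}y_l^b\le C(y_{l_1}^b+y_{l_2}^b)\quad\text{whenever }l_0+2\le l_1<l_2 .
\]
If $\sum y_l^b$ diverges, fix $l_1$; the inequality forces the partial sums to grow exponentially. If it converges, let $l_2\to\infty$; the inequality forces the tails to decay exponentially. Both alternatives contradict $\log y_l=o(l)$.
\end{proof}

\section{Unboundedness of the Riesz transform}

\subsection{Two preliminary estimates}

\begin{lem}\label{weight}
If $T$ is defined, then $S:r^{-3/4}L^2\to r^{3/4}L^2$ is bounded.
\end{lem}

\begin{proof}
The form $\ip{Sf}f$ is comparable to $\sum_l2^l\|D_l^+f\|_2^2$. Let $f$ be supported in $A_j$, with $\|f\|_2=1$. The terms $l\le j$ contribute $O(2^j)$. For $l>j$, apply Lemma \ref{key} to $u=D_l^+h$ with an admissible $s\in(1/2,3/4)$. By duality,
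\[
\|D_l^+f\|_2\ls2^{js}\Big(2^{-ls}+\sum_a\|D_l^+\phi_a\|_2\Big).
\]
Since $\ip{S\phi_a}{\phi_a}<\infty$, we get $\ip{Sf}f^{1/2}\ls2^{js}$. Now sum over the annuli.
\end{proof}

Consequently, any Lorentz bound for $T$ on $L_c^\infty$ extends by truncation to $\mc D$. Also, for $h\in L_c^\infty$ the means of $|Sh|$ over $A_j$ tend to zero. We shall use Hardy's inequality in the form
\begin{equation}\label{hardy}
|\ip uh|\ls\|du\|_{L^{p,b}}\|h\|_{(1-\theta,b')}.
\end{equation}
It holds if $p<n$ and the means of $|u|$ over $A_j$ tend to zero, and also if $p>n$ and $\int h=0$.

To see this, put $d_i=2^{i(1-n)}\int_{A_i}|du|$. By \eqref{herz}, $\|(2^{i(n/p-1)}d_i)\|_{\ell^b}\ls\|du\|_{L^{p,b}}$. Apply Poincar\'e's inequality along each end and on a connected compact core. In the first case, the mean of $|u|$ over $A_j$ is $O(\sum_{i\ge j-C}d_i)$. In the second case, for a suitable constant $c$, the mean of $|u-c|$ is $O(\sum_{i\le j+C}d_i)$. In either case \eqref{hardy} follows by summation.

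\subsection{Proof of Theorem \ref{sub}}
Here and below only necessity remains. Assume \eqref{Rp}. If $\theta\in\Sigma$, then $\theta>0$, so $p<n$. Then \eqref{hardy} and \eqref{herz} give \eqref{bil} with $(s,b)=(\theta,p)$, contrary to Proposition \ref{excep}. So $\theta\notin\Sigma$.

If $\theta\ge1$, then (i) or (ii) holds automatically. Let $\theta<1$. For $\phi$ of integral zero, Poincar\'e's inequality gives
\begin{equation}\label{poin}
|\ip{Sv}\phi|\le C_\phi\|Tv\|_p\le C_\phi'\|v\|_{(\theta,p)},\qquad v\in\mc D .
\end{equation}
So Proposition \ref{test} and Lemma \ref{decay} apply with $(s,b)=(1-\theta,p')$. In particular $\theta\ge1-\gamma$.

Suppose that equality holds, and assume \eqref{rate}. By Lemma \ref{decay}, $\gamma=1$ and $p=2$. Moreover zero modes have $\beta<-1$, and every solution with $\beta=1$ has a term $r^{1-n/2}\alpha\log r$ with $0\ne\alpha\in\ker Q$. By the index formula, $\dim K_{1+\eps}/K_{1-\eps}=\frac12\dim E_1$ is the number of nonpositive eigenvalues of $Q$. This quotient injects into $\ker Q$, so $Q\ge0$.

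It follows that $P$ has finitely many negative eigenvalues. Indeed, put $t=\log r$ and $v=r^{n/2-1}u$. For $u$ supported far out, \eqref{rate} and Hardy's inequality in $t$ give
\[
\ip{Pu}u\ge\frac12\int\big(\|\partial_tv\|_{L^2(Y)}^2+\ip{Qv}v_{L^2(Y)}\big)\,dt .
\]
The right side controls the local $H^1$ norms of $u$. A partition of unity and Rellich's compactness theorem then give finiteness.

By density, \eqref{Rp} gives $\|d\Pi_>u\|_2^2\le C\ip{P\Pi_>u}u$ for $u\in C_c^\infty$. Take $u=r^{1-n/2}\alpha(y)\zeta(\log r-R)$, with $\alpha$ as above, $\|\alpha\|_2=1$ and $\zeta\in C_c^\infty(\rr)$. Let $R\to\infty$. The finitely many components of $(1-\Pi_>)u$ tend to zero, because zero modes have $\beta<-1$ and negative eigenfunctions decrease rapidly. We obtain
\[
\Big(\frac{(n-2)^2}4+\|d\alpha\|_2^2\Big)\int\zeta^2\le C\int(\zeta')^2\quad\text{for all }\zeta .
\]
Dilating $\zeta$ shows that $n=2$ and $d\alpha=0$. So $P$ is logarithmic.\qed

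\subsection{Proof of Theorem \ref{norate}}
Let $T$ be bounded on $L^p$, and put $\sigma=\max(\theta,1-\theta)$. If $\theta<1$, then \eqref{poin} holds. If $\theta>0$, then \eqref{hardy} with $u=S\phi$ gives \eqref{hyp} with $(s,b)=(\theta,p)$. By Proposition \ref{test} and Lemma \ref{decay}, $\gamma\ge\sigma$, and zero modes have finite norms $\|\psi\|_{(\theta,p)}$ and $\|\psi\|_{(1-\theta,p')}$. (For a nonpositive weight, finiteness follows from $\gamma>0$.) Thus \eqref{crit} holds unless $\gamma=\sigma\in\mc B$. For $p=n$ this is the assertion.

Let $p\ne n$. We prove \eqref{bil} with $s=\sigma$; Proposition \ref{excep} then gives $\sigma\notin\mc B$. If $\sigma=\theta$, this was done in the previous proof. If $\sigma=1-\theta$, apply \eqref{hardy} to $u=Sh$:
\[
|\ip{Sf}h|=|\ip f{Sh}|\ls\|Th\|_p\|f\|_{(\sigma,p')}\ls\|f\|_{(\sigma,p')}\|h\|_{(1-\sigma,p)} .
\]
For $p>n$ this requires $\int f=0$. In that case $\sigma>n/2$, so $|\int f|\ls\|f\|_{(\sigma,p')}$. The estimate also holds for any one fixed $f\in\mc D$, since $Sf$ decreases rapidly. So it extends to all of $\mc D$.\qed

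\subsection{Proof of Theorem \ref{main} and Corollary \ref{short}}
If $T$ is defined, then $(2^{l/2}\mu_l^+)\in\ell^2$ for all $\phi$. By Lemma \ref{plus} the same holds for $\mu_l$, and Lemma \ref{decay} gives $\gamma>1/2$.

Let $T$ be bounded on $L^p$. By Theorem \ref{sub}, either $\theta>1-\gamma$, or $P$ is logarithmic and $p=2$. If $\theta\ge\gamma$, then $p<n$, and Theorem \ref{norate} puts a solution with $|\beta|=\gamma$ in $L^p$. This contradicts \eqref{asymp}, and Theorem \ref{main} is proved.

In Corollary \ref{short}, the least eigenvalue of $Q$ is $(n/2-1)^2$. By Proposition \ref{fred}, $\mc B$ does not meet $(2-n/2,n/2)$ and contains one of the endpoints of this interval. A solution of size $r^{2-n-m}$ has $\beta=2-n/2-m$, which gives the formula for $\gamma$. The set $\Sigma\cap(0,n/2)$ is contained in $\mc B\cap(0,1/2]$, and if it is nonempty then $1-\gamma\ge1/2$. So $\Sigma$ does not meet the range allowed by (i) and (ii) of Theorem \ref{sub}.\qed

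\subsection{Proof of Theorem \ref{lorentz}}
Suppose that $T:L^{p,a}\to L^{p,b}$. Since $Q>0$, there are no logarithmic terms. So Lemma \ref{decay} cannot apply with $s=\gamma$ and a finite summation exponent. Also $\|\psi\|_{L^2(B_l)}\ls2^{l\gamma}$ for $\psi\in K$, and \eqref{pair} gives
\begin{equation}\label{lim}
|\ip\phi\psi|\le C_\psi\limsup_l2^{l\gamma}\mu_l(\phi),\qquad\phi\perp\mc H,\ \psi\in K .
\end{equation}

(i) By \eqref{hardy}, estimate \eqref{hyp} holds with $s=\gamma$ and $\Gamma_\phi=C\|\phi\|_{L^{p,a}}$. Hence $b=\infty$. Proposition \ref{test} and \eqref{lim} give $|\ip\phi\psi|\ls\|\phi\|_{L^{p,a}}$ for $\phi\perp\mc H$. Since $\mc H\subset L^{p',1}$ is finite dimensional, this extends to all $\phi\in L_c^\infty$. So $\psi\in L^{p',a'}$.

(ii) As in \eqref{poin}, estimate \eqref{hyp} holds with $s=\gamma$ and with $a'$ in place of $b$. Hence $a=1$. If $\phi=d^*\xi$ for a smooth compactly supported one-form $\xi$, we may take $\Gamma_\phi=C\|\xi\|_{L^{p',b'}}$. So $|\ip\xi{d\psi}|\ls\|\xi\|_{L^{p',b'}}$ for $\xi\perp d\mc H$. Since $d\mc H\subset L^{p,1}$, this extends to all $\xi$, and $d\psi\in L^{p,b}$.

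(iii) By Theorem \ref{main}, $T$ is bounded at $\theta=1/2$. If it is of weak type $(1,1)$, interpolation gives boundedness for $1/2<\theta<n/2$. Theorem \ref{main} then forces $\gamma\ge n/2$.\qed

\end{document}
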